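# The Hopf Equation and the Effective Riemann Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemann map of a simply connected domain with analytic boundary is determined by one function of the harmonic moments, the potential. Natanzon found recursive formulas for the Taylor series of the potential and, with Klimov and Korzh, a condition for its convergence. We give a short proof of both results. It rests on the Hopf equation, which supplies the Cauchy data for the recursion and also majorises the recursion. The proof gives a larger domain of convergence, in which infinitely many moments may be nonzero.

2020 Math. Subj. Class. 30C20, 37K10.

## 1. Introduction

Consider an analytic Jordan curve surrounding the origin, with interior $Q_\circ$ and exterior $Q$. As local coordinates on the space of such curves one uses the harmonic moments

$$t_0=\frac1\pi\int_{Q_\circ}d^2z,\qquad t_j=-\frac1{\pi j}\int_Q z^{-j}\,d^2z\quad(j\ge1).$$

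Let $w(z,t)$ be the conformal map of $Q$ onto $\{|w|>1\}$ that fixes $\infty$ and has positive derivative there. The problem is to express $w$ through the moments.

We denote $\partial_0=\partial/\partial t_0$ also by a prime, and put

$$d_j=\frac1j\frac{\partial}{\partial t_j},\qquad \bar d_j=\frac1j\frac{\partial}{\partial\bar t_j},\qquad D_x=\sum_{j\ge1}x^jd_j,\qquad \bar D_x=\sum_{j\ge1}x^j\bar d_j .$$

Wiegmann and Zabrodin [5] (see also [6]) found a real function $F(t)$, the potential, such that

$$w(z,t)=z\exp\left(-\tfrac12F''-D_{1/z}F'\right)\tag{1.1}$$

and

$$(y-x)\,e^{D_xD_yF}=y\,e^{-D_xF'}-x\,e^{-D_yF'},\tag{1.2a}$$

$$(y-x)\,e^{\bar D_x\bar D_yF}=y\,e^{-\bar D_xF'}-x\,e^{-\bar D_yF'},\tag{1.2b}$$

$$1-e^{-D_x\bar D_yF}=xy\,e^{F''+D_xF'+\bar D_yF'}.\tag{1.2c}$$

System (1.2) is the dispersionless 2D Toda hierarchy, written in the reciprocals $x,y$ of the usual spectral parameters.

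The main result of Natanzon's paper [1] has two parts. The first ([1, Theorem 3.1], going back to [2]) computes the Taylor series of a solution of (1.1) and (1.2) by recursive rules. The second ([1, Theorem 4.2], going back to [3]) shows that this series converges when finitely many moments are small and the others vanish. The proofs take nine and five lemmas respectively. Natanzon and Zabrodin [4] later extended the first part to other Cauchy data by the same method. We know of no shorter earlier proof.

We prove both parts. As in [1], equations (1.1) and (1.2) are the hypotheses of the first part. No result of the cited papers is used in our proofs.

In §2 we solve the Hopf equation. In §3 we obtain the Taylor series. Equation (1.2a) is expanded in one step, without passing through the dispersionless KP hierarchy. Equation (1.2c) turns into the Hopf equation on the subspace $t_1=t_2=\dots=0$, and this gives all the Cauchy data at once. In §4 we show that the flows of (1.2a) are majorised by the same Hopf equation. This replaces the separate estimates of five families of coefficients in [1, 3], together with the binomial convolution identity needed there.

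The recursive rules are Natanzon's, and so is the order of computation that they encode: first the derivatives in $t_j$, then those in $\bar t_j$. Formula (3.3) is the classical Grunsky expansion, whose relation to (1.2) is discussed in [8]. Lemma 2.1 is Laplace's argument for the Lagrange inversion formula, and the implicit equation in its proof is a restriction of the string equation of [7]. The method of majorants is Cauchy's, and inequality (4.3) is a generating-function form of [1, Lemma 4.2]. Our contribution is the double use of the Hopf equation.

## 2. The potential of a disc and the Hopf equation

From now on $t_j,\bar t_j$ ($j\ge1$) are independent variables. We work with formal power series in them, whose coefficients are smooth functions of $t_0>0$. The symbol $|_0$ means that $t_j=\bar t_j=0$ for all $j\ge1$.

The letters $I=(i_1,\dots,i_k)$ and $J=(j_1,\dots,j_n)$ denote sequences of positive integers, always of lengths $k$ and $n$. We write $|I|=i_1+\dots+i_k$, $d_I=d_{i_1}\cdots d_{i_k}$ and $\bar d_J=\bar d_{j_1}\cdots\bar d_{j_n}$. By convention, $1/m!=0$ for $m<0$.

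The moments $(t_0,0,0,\dots)$ belong to the circle $|z|^2=t_0$, for which $w=z/\sqrt{t_0}$. Hence (1.1) and its complex conjugate give

$$F''|_0=\log t_0,\qquad d_jF'|_0=\bar d_jF'|_0=0\quad(j\ge1).\tag{2.1}$$

This is all that we need from (1.1). Conditions (1.2) and (2.1) are invariant under the exchange $t_j\leftrightarrow\bar t_j$.

**Remark.** For (2.1) it is enough that $F''=-2\log\partial_zw(\infty)$ be real, even if $F$ is not. Indeed, then $\bar d_jF''|_0=0$, so $\gamma(y)=\bar D_yF'|_0$ does not depend on $t_0$. By (1.2c), $d_i\bar D_yF''|_0=(i-1)t_0^{i-2}y^ie^{i\gamma(y)}$. The Hermitian matrix $d_i\bar d_jF''|_0$ is thus triangular, hence diagonal, and its row $i=2$ shows that $\gamma=0$.

**Lemma 2.1.** *The Hopf equations*

$$\bar d_j\rho=x^j\rho^j\rho'\quad(j\ge1),\qquad \rho|_0=t_0\tag{2.2}$$

*have a unique solution $\rho$ among formal series in $x,\bar t_1,\bar t_2,\dots$. If $E_0=\log\rho$ and $E_p=\rho^p/p$ for $p\ge1$, then*

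$$\bar d_JE_p=x^{|J|}\,\partial_0^{\,n}E_{p+|J|}\qquad(p\ge0).\tag{2.3}$$

*Proof.* Solve $\rho=t_0+\sum_j j\bar t_jx^j\rho^j$ by iteration. Implicit differentiation gives $\rho'=1/\Delta$ and $\bar d_j\rho=x^j\rho^j/\Delta$, where $\Delta=1-\sum_j j^2\bar t_jx^j\rho^{j-1}$. So $\rho$ satisfies (2.2).

Any solution of (2.2) satisfies $\bar d_jE_p=x^j\rho^{p+j-1}\rho'=x^jE_{p+j}'$, and iteration gives (2.3). For $p=1$, the restriction $|_0$ of (2.3) determines every Taylor coefficient of $\rho$. This proves uniqueness. $\square$

Define $a=(a_1,a_2,\dots)$ by $\rho=t_0\exp\sum_{s\ge1}a_sx^s$. Then $a_s|_0=0$, and (2.3) with $p=0$ gives

$$\bar d_Ja_s|_0=\begin{cases}\partial_0^{\,n-1}t_0^{\,s-1}&\text{if }|J|=s,\\[2pt] 0&\text{otherwise.}\end{cases}\tag{2.4}$$

## 3. The Taylor coefficients of the potential

We first state the rules of [1]. We then identify each rule with an operation on series, and check that (1.2) performs these operations.

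An *array* is a matrix $A=\begin{pmatrix}s_1&\dots&s_m\\ l_1&\dots&l_m\end{pmatrix}$ of positive integers, with any $m\ge1$. For $k\ge2$, it is *$I$-admissible* if $\sum s_r=|I|$ and $\sum(l_r-1)=k-2$.

**1)** For $s_1+\dots+s_m=i+j$, let $P_{ij}(s_1,\dots,s_m)$ be the number of integer solutions of $p_1+\dots+p_m=i$ with $1\le p_r\le s_r-1$.

**2)** For the same arguments, put

$$T^1_{ij}(s_1,\dots,s_m)=\sum\frac{P_{ij}(\sigma_1,\dots,\sigma_q)}{q\,m_1!\cdots m_q!}.$$

The sum is over all ways to cut $(s_1,\dots,s_m)$ into $q\ge1$ consecutive nonempty blocks, where the $r$-th block has length $m_r$ and sum $\sigma_r$.

For an $I$-admissible array $A$, put $T^2_I(A)=T^1_{i_1i_2}(s_1,\dots,s_m)$ if $k=2$. If $k>2$, put

$$T^2_I(A)=\sum_{1\le\alpha\le\beta\le m}l\;T^1_{s,i_k}(s_\alpha,\dots,s_\beta)\;T^2_{i_1,\dots,i_{k-1}}(A_{\alpha\beta}).$$

Here $s=s_\alpha+\dots+s_\beta-i_k$ and $l=(l_\alpha-1)+\dots+(l_\beta-1)$, and only terms with $s,l\ge1$ are kept. The array $A_{\alpha\beta}$ is obtained from $A$ by replacing columns $\alpha,\dots,\beta$ with the single column $(s,l)$.

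**3)** For any array $A$, put

$$S_J(A)=\sum\ \prod_{r=1}^m\frac{(s_r-1)!}{(s_r-n_r-l_r+1)!\,(l_r-1)!}.$$

The sum is over ordered partitions $\{1,\dots,n\}=V_1\sqcup\dots\sqcup V_m$ with $\sum_{\nu\in V_r}j_\nu=s_r$, and $n_r=\#V_r$.

**4)** Put $N(I|J)=0$ if $|I|\ne|J|$. If $|I|=|J|=i$, put

$$N(I|J)=\begin{cases}\dfrac{(i-1)!}{(i-k-n+2)!}&\text{if }k=1\text{ or }n=1,\\[12pt] \displaystyle\sum_{A\ I\text{-admissible}}(-1)^{m+1}S_J(A)\,T^2_I(A)&\text{if }k,n\ge2.\end{cases}$$

These numbers are called $N^1_i$ in [1], or $N^2_i$ when equal entries are grouped. Let $\operatorname{aut}I$ be the product of the factorials of the multiplicities of the entries of $I$.

**Theorem 3.1.** *Let a formal series $F$ satisfy (1.2) and (2.1). This holds, in particular, if $F$ satisfies (1.1) and (1.2) in its domain of convergence. Then, up to a linear function of $t_0,t_j,\bar t_j$,*

$$F=\frac12t_0^2\log t_0-\frac34t_0^2+\sum_{I,J}\frac{N(I|J)}{\operatorname{aut}I\,\operatorname{aut}J}\;t_0^{\,|I|-k-n+2}\prod_{r=1}^ki_rt_{i_r}\prod_{r=1}^nj_r\bar t_{j_r}.\tag{3.1}$$

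*The sum is over nonempty nondecreasing sequences $I,J$ with $|I|=|J|\ge k+n-2$.*

To interpret the rules, take indeterminates $b_1,b_2,\dots$ together with their formal derivatives $b_s',b_s'',\dots$. Put

$$b_{s,l}=\frac{\partial_0^{\,l-1}b_s}{(l-1)!},\qquad b_A=\prod_{r=1}^mb_{s_r,l_r},\qquad H_I(b)=\sum_{A\ I\text{-admissible}}T^2_I(A)\,b_A .\tag{3.2}$$

Let $X_j$ be the derivation that commutes with $\partial_0$ and satisfies $X_jb_s=H_{sj}'$. Finally, define $c_s$ and $\pi_s$ by

$$1+\sum_{s\ge1}c_sx^s=\exp\sum_{s\ge1}b_sx^s,\qquad \pi_s=\sum_{p=1}^{s-1}x^py^{s-p}.$$

**Lemma 3.1.** *Let $a_A$ be the value of $b_A$ at $b=a$. Then*

$$\sum_{i,j\ge1}H_{ij}\,x^iy^j=-\log\Big(1-\sum_sc_s\pi_s\Big),\tag{3.3}$$

$$H_{i_1,\dots,i_k}=X_{i_k}H_{i_1,\dots,i_{k-1}}\qquad(k>2),\tag{3.4}$$

$$\bar d_J\,a_A|_0=S_J(A)\;t_0^{\,|J|-n-\sum(l_r-1)}.\tag{3.5}$$

*Proof.* The right side of (3.3) equals

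$$\sum_{q\ge1}\frac1q\bigg(\sum_{m\ge1}\frac1{m!}\sum_{s_1,\dots,s_m}b_{s_1}\cdots b_{s_m}\,\pi_{s_1+\dots+s_m}\bigg)^q .$$

The product $\pi_{\sigma_1}\cdots\pi_{\sigma_q}$ is homogeneous of degree $\sum\sigma_r$, and its coefficient of $x^iy^j$ in that degree is $P_{ij}(\sigma_1,\dots,\sigma_q)$. Multiplying out the $q$ factors therefore gives the definition of $T^1$. This proves (3.3).

By the Leibniz rule,

$$X_jb_{s,l}=l\cdot\frac{\partial_0^{\,l}H_{sj}}{l!}=\sum l\;T^1_{sj}(s_1,\dots,s_m)\,b_{s_1,l_1}\cdots b_{s_m,l_m},$$

summed over arrays with $\sum s_r=s+j$ and $\sum(l_r-1)=l$. Thus $X_j$ acts on a product $b_A$ by replacing one column $(s,l)$, in its place, by such a block of columns, with weight $l\,T^1_{sj}$. Collecting terms by the resulting array and by the position $\alpha,\dots,\beta$ of the block gives the recursion for $T^2$. This proves (3.4).

For (3.5), distribute the $n$ derivatives among the factors of $a_A$. By (2.4), the $r$-th factor survives the restriction only if the indices of the $n_r$ derivatives it receives add up to $s_r$. In that case it contributes

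$$\frac{\partial_0^{\,n_r+l_r-2}\,t_0^{\,s_r-1}}{(l_r-1)!}=\frac{(s_r-1)!\;t_0^{\,s_r-n_r-l_r+1}}{(s_r-n_r-l_r+1)!\,(l_r-1)!}.\qquad\square$$

*Proof of Theorem 3.1.* Substitute $b_s=-d_sF'$, so that $e^{-D_xF'}=1+\sum c_sx^s$. Since $yx^s-xy^s=-(y-x)\pi_s$, equation (1.2a) reads $e^{D_xD_yF}=1-\sum c_s\pi_s$. By (3.3), this means $d_id_jF=-H_{ij}$. Differentiating in $t_0$ gives $d_jb_s=H_{sj}'$, so $d_j$ acts as $X_j$. Hence, by (3.4),

$$d_IF=-H_I(-d_1F',-d_2F',\dots)\qquad(k\ge2).\tag{3.6}$$

The polynomial $H_I$ has no constant term. So (2.1) gives $d_IF|_0=0$ for $k\ge2$, and by symmetry $\bar d_JF|_0=0$ for $n\ge2$. Together with (2.1), this shows that the terms of $F$ with $k=0$ or $n=0$ add up to $\frac12t_0^2\log t_0-\frac34t_0^2$ plus a linear function.

Now restrict to the subspace $t_1=t_2=\dots=0$, leaving the $\bar t_j$ free. By the previous paragraph, $F''=\log t_0$ and $\bar D_yF'=0$ there. With $\tilde\rho=t_0e^{D_xF'}$, equation (1.2c) becomes $D_x\bar D_yF=-\log(1-xy\tilde\rho)$, that is,

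$$\bar d_jD_xF=x^j\tilde\rho^{\,j}/j .\tag{3.7}$$

The $t_0$-derivative of (3.7) is $\bar d_j\log\tilde\rho=x^j\tilde\rho^{\,j-1}\tilde\rho'$, and $\tilde\rho|_0=t_0$. This is the Hopf problem (2.2). Therefore $\tilde\rho=\rho$, and $d_sF'=a_s$ on our subspace.

It remains to prove that

$$d_I\bar d_JF|_0=N(I|J)\,t_0^{\,|I|-k-n+2}\qquad(k,n\ge1).\tag{3.8}$$

Let $i=|J|$. Formulas (3.7) and (2.3) give $\bar d_JD_xF|_0=x^i\,\partial_0^{\,n-1}t_0^{\,i}/i$, which is (3.8) for $k=1$. The case $n=1$ follows by symmetry. For $k,n\ge2$, formula (3.6) on our subspace reads

$$d_IF=-H_I(-a)=\sum_A(-1)^{m+1}T^2_I(A)\,a_A,$$

and (3.5) gives (3.8).

All the expressions obtained are polynomials in $t_0$, so $N(I|J)=0$ when the exponent in (3.8) is negative. Taylor's formula now gives (3.1). $\square$

## 4. Convergence of the Taylor series

**Theorem 4.1.** *Suppose that, for some $R,\varepsilon>0$,*

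$$0<t_0\le R^2,\qquad \sum_{j\ge1}j\,e^{\varepsilon j}R^{\,j-2}\big(|t_j|+|\bar t_j|\big)<\varepsilon .\tag{4.1}$$

*Then the series (3.1) converges absolutely. In particular, it does so if $0<t_0\le1$, $t_j=\bar t_j=0$ for $j>M$, and $|t_j|,|\bar t_j|\le(6M^3)^{-1}$ for $1\le j\le M$.*

The last assertion contains [1, Theorem 4.2], where the moments are bounded by the smaller number $(4M^32^Me^M)^{-1}$. The proof needs one estimate.

**Lemma 4.1.** *If $|I|=|J|=i$, then $|N(I|J)|\le(2i)^{k+n-2}$.*

*Proof.* For $k=1$ or $n=1$ this is immediate from rule 4. Let $k,n\ge2$.

Give $b_s$ and its derivatives weight $s$, and allow infinite sums having finitely many terms of each weight. Write $G\ll H$ if all coefficients of $H-G$ are nonnegative. Since $T^1\ge0$, the derivations $X_j$ preserve this relation, as does $\partial_0$. Put $B=\sum_sb_s$. We claim that

$$H_I\ll\partial_0^{\,k-2}\,\frac{e^{pB}}p,\qquad p=i_2+\dots+i_k .\tag{4.2}$$

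Set $x=1$ in (3.3), which is allowed because $H_{sj}$ has weight $s+j$. Then $\pi_s\ll y/(1-y)$, while $c_s\gg0$ and $\sum c_s=e^B-1$. Hence

$$\sum_{s,j}H_{sj}\,y^j\ll-\log\Big(1-\frac{(e^B-1)\,y}{1-y}\Big)=\log\frac{1-y}{1-ye^B}.$$

Taking the coefficient of $y^j$, we get

$$\sum_sH_{sj}\ll\frac{e^{jB}-1}j .\tag{4.3}$$

This implies (4.2) for $k=2$. The derivative of (4.3) is the Hopf inequality $X_jB\ll e^{jB}B'$. As in Lemma 2.1, it gives

$$X_j\,\frac{e^{pB}}p\ll\Big(\frac{e^{(p+j)B}}{p+j}\Big)',$$

and (4.2) follows from (3.4) by induction on $k$.

Now apply to (4.2) the linear functional $G\mapsto\bar d_JG(a)|_0$, evaluated at $t_0=1$. By (3.5), it takes each monomial $b_A$ to $S_J(A)\ge0$ and vanishes on all weights other than $i$. It is therefore defined on our infinite sums and respects $\ll$. At $b=a$, the series $e^{pB}/p$ becomes $t_0^{-p}E_p$ with $x=1$. Thus rule 4 and (2.3) give

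$$|N(I|J)|\le\sum_AS_J(A)\,T^2_I(A)\le\partial_0^{\,k-2}\Big(t_0^{-p}\,\partial_0^{\,n-1}t_0^{\,p+i-1}\Big)\Big|_{t_0=1}.$$

Since $p<i$ and $n\le i$, the right side is at most $(2i)^{n-1}i^{\,k-2}$. $\square$

*Proof of Theorem 4.1.* Consider a term of (3.1) with $|I|=|J|=i$, and put $K=k+n$. Lemma 4.1 and the inequality $(2i\varepsilon)^K\le K!\,e^{2i\varepsilon}$ give

$$|N(I|J)|\le K!\,\varepsilon^{-K}e^{\varepsilon|I|}e^{\varepsilon|J|}.$$

The exponent of $t_0$ is nonnegative, so $t_0^{\,i-K+2}\le R^4R^{|I|-2k}R^{|J|-2n}$. Put

$$u=\frac1\varepsilon\sum_jj\,e^{\varepsilon j}R^{\,j-2}|t_j|,\qquad v=\frac1\varepsilon\sum_jj\,e^{\varepsilon j}R^{\,j-2}|\bar t_j|.$$

By (4.1), $u+v<1$. Drop the conditions on $|I|$ and $|J|$ and apply the multinomial theorem. The absolute values of the terms of the sum in (3.1) then add up to at most

$$R^4\sum_{k,n\ge1}\frac{(k+n)!}{k!\,n!}\,u^kv^n\le\frac{R^4}{1-u-v}.$$

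For the last assertion take $R=1$ and $\varepsilon=1/M$. The sum in (4.1) is then at most $eM(M+1)/(6M^3)\le e/(3M)<\varepsilon$. $\square$
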